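\documentclass[oneside,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[shortlabels]{enumitem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\FF{\mathcal{F}}
\def\dd{\mathrm{d}}

\begin{document}
\title[First passage characterizations of Markov processes]{A short proof of the first passage characterizations of Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vidmar showed that three classes of Markov processes without negative jumps (L\'evy, self-similar, continuous-state branching) can be recognized from the form of the Laplace transforms of their first passage times downwards, and that these transforms determine the law of the process. We give a short proof, based on the Markov property at a fixed time of the process killed at a fixed level. Spatial homogeneity and self-similarity pass from the first passage times to the process by one uniqueness argument. For branching, the Laplace transform of the transition kernel comes out in closed form. The growth conditions originally imposed in the self-similar case are not needed.
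\end{abstract}

\maketitle

\section{Introduction}
An observer who records the times at which a real-valued process first drops below the various levels sees only its running infimum. For Markov processes without negative jumps the laws of these times can often be computed. This is so for L\'evy processes \cite{bertoin}, self-similar processes \cite{patie} and continuous-state branching processes \cite{dfm}. Vidmar \cite{vidmar} proved the converse: a Markov process whose first passage transforms have the form found in one of these three classes belongs to that class, and its law is determined. These characterizations \cite[Theorems~4.1, 4.4, 4.6 and~4.7]{vidmar} make up the main result of that paper. We reprove all of them.

The idea is to look, at time $t$, at the time still to elapse before passage below a level $l$. Its law is known, because that of the passage time is. It is also the passage time of the process restarted from its current position. Hence we know a transform of the transition kernel of the process killed at $l$. We invert transforms while $l$ is still fixed and everything is bounded, and remove the killing only afterwards.

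\subsection{Setting}\label{subsection:setting}
Our standing assumptions are those of \cite{vidmar}. The state space $I$ is a real interval, unbounded above. Under the probabilities $(\PP_x)_{x\in I}$, and in a right-continuous and complete filtration $\FF$, the process $X$ is normal and strong Markov, with universally measurable transition kernels, lifetime $\zeta>0$ and cemetery $\infty$. On $[0,\zeta)$ it is c\`adl\`ag in $I$ and quasi left-continuous. The limit $X_{\zeta-}$ exists in $I\cup\{\infty\}$ a.s.\ on $\{\zeta<\infty\}$, and $\zeta$ cannot be announced by stopping times on $\{\zeta<\infty,X_{\zeta-}<\infty\}$. Nothing is assumed about the sign of the jumps.

We write $\PP_x[W;A]$ for the expectation of $W$ on the event $A$, write $\mu[f]$ for $\int f\dd\mu$, and put $e^{-\infty}:=0$. The law of $X$ means the family of its laws under the $\PP_x$, $x\in I$. It is determined by the transition kernels.

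\subsection{First observations and related literature}
For $l\in I$ consider the stopping time
$$T_l:=\inf\{t\in[0,\zeta):X_t\le l\}\qquad(\inf\emptyset:=\infty),$$
so that $\{T_l<\zeta\}=\{T_l<\infty\}$. The \emph{first passage laws} of $X$ are the laws of $T_l$ under $\PP_x$ for $l\le x$ from $I$. We say that $X$ has \emph{scale functions} $\Phi_q:I\to(0,\infty)$, $q>Q$, where $Q\in[0,\infty)$, if
\begin{equation}\label{eq:scale}
\PP_x[e^{-qT_l}]=\frac{\Phi_q(x)}{\Phi_q(l)}\quad\text{for all $l\le x$ from $I$ and all $q>Q$}.
\end{equation}
Each $\Phi_q$ is then strictly decreasing, since $T_l>0$ a.s.-$\PP_x$ for $l<x$.

Two elementary facts will be used. First, over a bounded time interval a c\`adl\`ag path in $I\cup\{\infty\}$ has relatively compact range. Hence
\begin{equation}\label{eq:escape}
\text{if $\inf I\notin I$, then $T_l\uparrow\infty$ a.s.\ as $l\downarrow\inf I$.}
\end{equation}
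Second, let $t\ge0$ and let $f\ge0$ be Borel on $[0,\infty]$ with $f(\infty)=0$. Since $T_l=\infty$ on $\{\zeta\le t<T_l\}$, the Markov property at time $t$ gives
\begin{equation}\label{eq:markov}
\PP_x[f(T_l-t);\,t<T_l]=\PP_x\big[\PP_{X_t}[f(T_l)];\,t<T_l\wedge\zeta\big].
\end{equation}

For exponential $f$, identity \eqref{eq:markov} also underlies the martingales of \cite[Proposition~3.1]{vidmar}. In that paper the level $l$ is sent to $\inf I$ before any transform is inverted, which calls for an integrability estimate on the running infimum in each class. The self-similar case then proceeds through a change of measure, a moment problem on a half-line, and a lemma recovering a Laplace exponent from its values on a lattice. The two branching cases proceed through a partial differential equation, one of them by way of a description of the generator. None of these steps occurs below.

We do keep from \cite{vidmar} the plan of proving the defining property of each class and then invoking Lamperti's representations. We also borrow the first half of the proof of Lemma~\ref{lemma:jumps}, and the change of variables that turns the branching scale functions into two-sided Laplace transforms. Deducing uniqueness in law from a separating family of test functions is a standard device for martingale problems \cite[Section~4.4]{ek}. For uniqueness results in which the process is assumed beforehand to be a L\'evy process, or a time change of one, see \cite{cd,kwasnicki} and \cite{vidmar-cm}, respectively.

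\subsection{Structure of the article}
Section~\ref{section:general} contains the uniqueness argument and shows that there are no negative jumps. Section~\ref{section:classes} recalls the three classes. The characterizations are Theorems~\ref{theorem:levy}, \ref{theorem:ss} and~\ref{theorem:csbp} of Section~\ref{section:main}. No result of \cite{vidmar} is assumed.

\subsection{Convention}
As in \cite{vidmar}, a pk-spLp is a possibly killed L\'evy process without negative jumps that is not a (possibly killed) subordinator. Negative drifts are allowed.

\section{Processes with scale functions}\label{section:general}
Throughout this section $X$ satisfies \eqref{eq:scale}.

\begin{definition}
The scale functions are \emph{separating} if, for each $l\in I$, a finite measure $\mu$ on $[l,\infty)$ is determined by the numbers $\mu[\Phi_q]$, $q>Q$.
\end{definition}
These numbers are finite, since $\Phi_q\le\Phi_q(l)$ on $[l,\infty)$.

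\begin{proposition}\label{proposition:unique}
Let $\inf I\notin I$ and let the scale functions be separating. Then any process on $I$ that satisfies the standing assumptions and has the first passage laws of $X$ has the law of $X$.
\end{proposition}
\begin{proof}
Fix $t\ge0$ and $l\le x$ from $I$. The measure $\mu_l:=\PP_x(X_t\in\cdot\,,\,t<T_l\wedge\zeta)$ is carried by $[l,\infty)$. By \eqref{eq:scale} and \eqref{eq:markov},
$$\mu_l[\Phi_q]=\Phi_q(l)\,\PP_x[e^{-q(T_l-t)};\,t<T_l],\quad q>Q.$$
The other process satisfies the same identity, with the same right-hand side, and so has the same $\mu_l$. By \eqref{eq:escape}, $\mu_l$ increases to the transition kernel $\PP_x(X_t\in\cdot\,,\,t<\zeta)$ as $l\downarrow\inf I$.
\end{proof}

It follows that a symmetry of the scale functions is a symmetry of the process.

\begin{corollary}\label{corollary:symmetry}
Let $I=\RR$, let the scale functions be separating, and let $\alpha\ge0$, $c\in\RR$. Suppose that $\Phi_{e^{\alpha c}q}(\cdot+c)$ is proportional to $\Phi_q$ for all large $q$. Then, for each $x\in\RR$, the process $(X_{e^{-\alpha c}t}-c)_{t\ge0}$ under $\PP_{x+c}$ has the law of $X$ under $\PP_x$.
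\end{corollary}
\begin{proof}
Under $(\PP_{x+c})_{x\in\RR}$ the new process satisfies the standing assumptions in the rescaled filtration. It passes below $l$ at time $e^{\alpha c}T_{l+c}$. For $l\le x$ and large $q$,
$$\PP_{x+c}\big[e^{-qe^{\alpha c}T_{l+c}}\big]=\frac{\Phi_{e^{\alpha c}q}(x+c)}{\Phi_{e^{\alpha c}q}(l+c)}=\frac{\Phi_q(x)}{\Phi_q(l)}=\PP_x[e^{-qT_l}].$$
So it has the first passage laws of $X$, and Proposition~\ref{proposition:unique} applies.
\end{proof}

We shall also need the following part of \cite[Theorem~2.2]{vidmar}.

\begin{lemma}\label{lemma:jumps}
Let $I=\RR$. Then a.s.\ $X$ has no negative jumps.
\end{lemma}
\begin{proof}
Fix $q>Q$ and $l<a<x$. We have $\PP_y[e^{-qT_l}]=\Phi_q(y\vee l)/\Phi_q(l)$ for every $y\in\RR$. The strong Markov property at $T_a$ and \eqref{eq:scale} therefore give
$$\PP_x[e^{-qT_a}\Phi_q(X_{T_a}\vee l);\,T_a<\infty]=\Phi_q(x)=\PP_x[e^{-qT_a}\Phi_q(a);\,T_a<\infty].$$
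As $X_{T_a}\le a$ on $\{T_a<\infty\}$ and $\Phi_q$ is strictly decreasing, $X_{T_a}=a$ a.s.-$\PP_x$ on this event.

By the Markov property, a.s.\ the following holds for all rational $a$ and $r\in[0,\zeta)$ with $X_r>a$: the first entrance into $(-\infty,a]$ after time $r$, if any, occurs at the point $a$. A negative jump at time $t$ would violate this for a rational $a\in(X_t,X_{t-})$ and a rational $r<t$ such that $X>a$ on $[r,t)$.
\end{proof}

\section{The three classes}\label{section:classes}
We state here the classical facts that we quote, all of which concern processes already known to lie in one of the classes. They serve only to express our conclusions in terms of a Laplace exponent. Spatial homogeneity, self-similarity, the branching property and uniqueness in law will be proved without them.

Let $\xi$ be a L\'evy process killed at rate $p\ge0$, with lifetime $\eta$. If $\xi$ has no negative jumps, its Laplace exponent $\Psi$ is defined by
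$$\mathbb{E}[e^{-\lambda(\xi_u-\xi_0)};u<\eta]=e^{u\Psi(\lambda)},\quad u,\lambda\ge0.$$
It is continuous and convex, with $\Psi(0)=-p$. It takes strictly positive values exactly when $\xi$ is a pk-spLp, and then we put $\Psi^{-1}(q):=\inf\{\lambda\ge0:\Psi(\lambda)>q\}$ for $q\geq 0$. In the notation of \cite{vidmar}, $\Psi=\psi-p$ and $\Psi^{-1}(0)=\psi^{-1}(p)$.

To \emph{run $\xi$ at speed $A$}, where $A:\RR\to(0,\infty)$ is continuous, is to time-change it by the inverse of the clock $\int_0^u\dd r/A(\xi_r)$, $u<\eta$. The resulting process is sent to $\infty$ if and when the clock runs out. For $A(x)=x$ on $(0,\infty)$ we do the same up to the first visit of $\xi$ to $0$, and $0$ is absorbing if it is reached.

\begin{example}[L\'evy processes]\label{example:levy}
A pk-spLp has the scale functions $\Phi_q(x)=e^{-\Psi^{-1}(q)x}$, $q>0$. See \cite[Theorem~VII.1]{bertoin}; killing merely adds $p$ to $q$.
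\end{example}

\begin{example}[Self-similar processes]\label{example:ss}
Let $\alpha>0$. Let $Y$ be a c\`adl\`ag, quasi left-continuous, strong Markov process on $[0,\infty)$, absorbed at $0$. Suppose that for all $d,y>0$, when $Y$ starts from $y$, the process $(dY_{d^{-\alpha}t})_{t\ge0}$ has the law of $Y$ started from $dy$. Then $-\log Y$ has the law of a possibly killed L\'evy process $\xi$ run at speed $e^{\alpha x}$ (\cite{lamperti-ss}, \cite[Theorem~13.1]{kyprianou}). If $\xi$ is a pk-spLp, then $-\log Y$ has the scale functions
\begin{equation}\label{eq:patie}
x\mapsto\sum_{k\ge0}\frac{q^k\,e^{-(\Psi^{-1}(0)+\alpha k)x}}{\prod_{j=1}^k\Psi(\Psi^{-1}(0)+\alpha j)},\quad q>0
\end{equation}
(\cite{patie}, \cite[Theorem~13.10(ii)]{kyprianou}).
\end{example}

For a killed negative drift the scale functions of both examples are checked directly.

\begin{example}[Branching processes]\label{example:csbp}
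A continuous-state branching process is a c\`adl\`ag Markov process on $[0,\infty]$ whose kernels satisfy $P_t(x+y,\cdot)=P_t(x,\cdot)*P_t(y,\cdot)$. It has the law of a possibly killed L\'evy process without negative jumps run at speed $A(x)=x$. The Laplace exponent of the latter, called the branching mechanism, is given by
\begin{equation}\label{eq:mechanism}
\Psi(\lambda)=\frac{\dd}{\dd t}\Big|_{t=0+}\log\int e^{-\lambda y}P_t(1,\dd y),\quad\lambda>0
\end{equation}
(\cite{lamperti-cb}, \cite[Theorem~1, Propositions~1--3 and Section~2.1]{club}).
\end{example}

\section{The characterizations}\label{section:main}

\subsection{L\'evy processes}
We begin with \cite[Theorem~4.1]{vidmar}.

\begin{theorem}\label{theorem:levy}
Let $I=\RR$. Suppose that \eqref{eq:scale} holds with $\Phi_q(x)=e^{-\phi(q)x}$ for some map $\phi:(Q,\infty)\to(0,\infty)$. Then $X$ is a pk-spLp in the filtration $\FF$, and its Laplace exponent satisfies $\Psi^{-1}=\phi$ on $(Q,\infty)$. The law of $X$ is uniquely determined by \eqref{eq:scale}.
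\end{theorem}
\begin{proof}
Since $e^{-\phi(q)}=\PP_1[e^{-qT_0}]$ and $T_0>0$ a.s.-$\PP_1$, the map $\phi$ is continuous and tends to $\infty$. Its range thus contains a half-line, and the scale functions are separating by uniqueness of Laplace transforms. Proposition~\ref{proposition:unique} gives uniqueness in law.

By Corollary~\ref{corollary:symmetry} with $\alpha=0$, the transition kernels are translation invariant. For $s,t\ge0$ and bounded Borel $f$ the Markov property now reads
$$\PP_x[f(X_{s+t}-X_s)\mathbf{1}_{\{s+t<\zeta\}}\mid\FF_s]=\PP_0[f(X_t);\,t<\zeta]\quad\text{a.s.\ on }\{s<\zeta\}.$$
So $X$ is a possibly killed L\'evy process in $\FF$. It has no negative jumps by Lemma~\ref{lemma:jumps}, and it is not a subordinator because $\PP_1(T_0<\infty)>0$. Example~\ref{example:levy} identifies $\phi$.
\end{proof}

\subsection{Self-similar processes}
The same argument, now with $\alpha>0$, yields \cite[Theorem~4.4]{vidmar}.

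\begin{theorem}\label{theorem:ss}
Let $I=\RR$, $\alpha>0$ and $z_0\ge0$. Let $(a_k)_{k\ge0}$ be strictly positive numbers with $a_0=1$ and $\sum_ka_ku^k<\infty$ for all $u\ge0$. Suppose that \eqref{eq:scale} holds with
$$\Phi_q(x)=\sum_{k\ge0}a_kq^ke^{-(z_0+\alpha k)x}.$$
Then $X$ has the law of a pk-spLp run at speed $e^{\alpha x}$, whose Laplace exponent satisfies
$$z_0=\Psi^{-1}(0)\quad\text{and}\quad a_k=\prod_{j=1}^k\frac1{\Psi(z_0+\alpha j)},\quad k\ge0.$$
The law of $X$ is uniquely determined by \eqref{eq:scale}.
\end{theorem}
In \cite{vidmar} it is assumed that $\liminf_kk^2a_k/a_{k-1}>0$ and $\limsup_kka_k/a_{k-1}<\infty$. We need only the convergence of the series, which follows from the second condition, because our moment problem lives on a bounded interval.
\begin{proof}
Let $\mu$ be a finite measure on $[l,\infty)$. Then
$$\mu[\Phi_q]=\sum_{k\ge0}a_km_kq^k,\quad\text{where }m_k:=\int(e^{-\alpha x})^k\,e^{-z_0x}\mu(\dd x).$$
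This power series converges everywhere and each $a_k>0$, so its values for $q>Q$ determine the $m_k$. These are the moments of the image of $e^{-z_0x}\mu(\dd x)$ under $x\mapsto e^{-\alpha x}$, a finite measure on $[0,e^{-\alpha l}]$. By Weierstrass' theorem they determine that measure, and hence $\mu$. Thus the scale functions are separating, and Proposition~\ref{proposition:unique} gives uniqueness in law.

For all $c\in\RR$ we have $\Phi_{e^{\alpha c}q}(\cdot+c)=e^{-z_0c}\Phi_q$. By Corollary~\ref{corollary:symmetry}, $Y:=e^{-X}$ has the scaling property of Example~\ref{example:ss}, with $d=e^c$. The regularity required there follows from the standing assumptions; in particular $Y$ is quasi left-continuous at $\zeta$, since $Y_{\zeta-}=0=Y_\zeta$ a.s.\ where $\zeta$ is finite and announced. Hence $X$ has the law of a possibly killed L\'evy process $\xi$ run at speed $e^{\alpha x}$. The time change is continuous and strictly increasing, so Lemma~\ref{lemma:jumps} and $\PP_1(T_0<\infty)>0$ show that $\xi$ is a pk-spLp.

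Finally, for a fixed $q>Q$, the function $\Phi_q$ must be proportional to \eqref{eq:patie}. Letting $x\to\infty$ shows that $z_0=\Psi^{-1}(0)$ and that the factor is $1$. Comparing the coefficients of the powers of $e^{-\alpha x}$ gives the $a_k$.
\end{proof}

\subsection{Branching processes}
We treat \cite[Theorems~4.6 and~4.7]{vidmar} together.

\begin{theorem}\label{theorem:csbp}
Let $z_0\ge0$ and let $g:[z_0,\infty)\to[0,\infty)$ be $C^1$, with $g(z_0)=0$ and $g>0$ on $(z_0,\infty)$. Assume one of the following.
\begin{enumerate}[(a)]
\item\label{case:a} $I=(0,\infty)$, $\lim_\infty g=\infty$, $\int^\infty\frac1g=\infty$ and $\theta\in(z_0,\infty)$.
\item\label{case:b} $I=[0,\infty)$, $0$ is absorbing for $X$, $\int^\infty\frac1g<\infty$ and $\theta=\infty$.
\end{enumerate}
Suppose that \eqref{eq:scale} holds with
$$\Phi_q(x)=\int_{z_0}^\infty\exp\Big(-xz-q\int_z^\theta\frac1g\Big)\frac{\dd z}{g(z)}.$$
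Then $X$ is a continuous-state branching process. It has the law of a pk-spLp run at speed $A(x)=x$, whose Laplace exponent satisfies $z_0=\Psi^{-1}(0)$ and $\Psi=g$ on $[z_0,\infty)$. The law of $X$ is uniquely determined by \eqref{eq:scale}.
\end{theorem}
This time we invert the transform in $q$ first and apply \eqref{eq:markov} second. In case~\ref{case:b} that amounts to reading backwards Grey's formula \cite{grey} for the law of the extinction time. The condition $\lim_\infty g=\infty$ in~\ref{case:a} serves only to make $\Phi_q$ finite.
\begin{proof}
Put $J:=\RR$ in case~\ref{case:a} and $J:=(0,\infty)$ in case~\ref{case:b}. Since $g(z)=O(z-z_0)$ as $z\downarrow z_0$, the map $z\mapsto\int_z^\theta\frac1g$ is a decreasing bijection of $(z_0,\infty)$ onto $J$. Its inverse $v$ satisfies $v'=-g\circ v$. For $x\in I$ set
$$k_x(s):=e^{-xv(s)}\text{ for }s\in J,\qquad k_x(s):=0\text{ for }s\in[-\infty,\infty)\setminus J.$$
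Each $k_x$ is bounded by $1$ and left-continuous on $\RR$. The substitution $z=v(s)$ gives $\Phi_q(x)=\int_\RR e^{-qs}k_x(s)\dd s$. By Tonelli's theorem and \eqref{eq:scale}, for $l\le x$ from $I$ and $q>Q$,
$$\int_\RR e^{-qs}\,\PP_x[k_l(s-T_l)]\,\dd s=\PP_x[e^{-qT_l}]\,\Phi_q(l)=\int_\RR e^{-qs}k_x(s)\,\dd s<\infty.$$
Uniqueness of two-sided Laplace transforms yields
\begin{equation}\label{eq:inverted}
k_x(s)=\PP_x[k_l(s-T_l)]
\end{equation}
for almost every $s$, and then for every $s\in\RR$, both sides being left-continuous.

Now let $s\in J$ and $t\ge0$. Write \eqref{eq:inverted} at $s+t$ and split the expectation according to whether $T_l\le t$ or not. To the second part apply \eqref{eq:markov} with $f=k_l(s-\cdot)$, and then \eqref{eq:inverted} with $X_t$ in place of $x$. This gives
$$e^{-xv(s+t)}=\PP_x[k_l(s+t-T_l);\,T_l\le t]+\PP_x[e^{-v(s)X_t};\,t<T_l\wedge\zeta].$$
In case~\ref{case:a} let $l\downarrow0$. By \eqref{eq:escape} the first term, which is at most $\PP_x(T_l\le t)$, tends to $0$, and the second tends to $\PP_x[e^{-v(s)X_t};t<\zeta]$. In case~\ref{case:b} take $l=0$. On $\{T_0\le t\}$ we have $k_0(s+t-T_0)=1=e^{-v(s)X_t}$, because $0$ is absorbing. Since $e^{-v(s)X_t}=0$ on $\{\zeta\le t\}$, in both cases
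\begin{equation}\label{eq:kernel}
\PP_x[e^{-v(s)X_t}]=e^{-xv(s+t)},\quad x\in I,\ s\in J,\ t\ge0.
\end{equation}

As $v(s)$ ranges over $(z_0,\infty)$, formula \eqref{eq:kernel} determines the transition kernels, which proves uniqueness in law. Its right-hand side is exponential in $x$, which is the branching property. (We regard $\infty$, and in case~\ref{case:a} also $0$, as additional absorbing states.) So Example~\ref{example:csbp} applies, and \eqref{eq:mechanism} gives $\Psi(v(s))=-v'(s)=g(v(s))$. Thus $\Psi=g>0$ on $(z_0,\infty)$, so that the underlying L\'evy process is a pk-spLp. By continuity $\Psi(z_0)=0$, and by convexity $\Psi\le0$ on $[0,z_0]$. Hence $z_0=\Psi^{-1}(0)$.
\end{proof}
The unkilled exponent $\psi=\Psi+p$ is asymptotic to $g$ at infinity. So $\int^\infty\frac1\psi$ diverges in case~\ref{case:a} and converges in case~\ref{case:b}, as required in \cite[Examples~3.8 and~3.9]{vidmar}.

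\subsection{Killed drifts and the general problem}
Proposition~\ref{proposition:unique} is not tied to the three classes. For instance, on an open $I$, scale functions of the form $\Phi_q=he^{-qV}$, with $h>0$ and $V$ continuous and strictly increasing, are separating by uniqueness of Laplace transforms. This recovers the characterization of killed drifts in \cite[Proposition~4.9]{vidmar}. Whether the first passage laws determine the process in general is asked in \cite[Question~4.10]{vidmar}. For processes with scale functions and $\inf I\notin I$, Proposition~\ref{proposition:unique} shows that it would suffice to prove that scale functions are always separating. We do not address that question here.

\end{document}
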